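\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}

\title[Hypersurfaces with Prescribed Normal Bundle]{A Short Construction of Hypersurfaces with Prescribed Normal Bundle along a Rational Normal Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L. Mioranci determined which vector bundles occur as the normal bundle of a rational normal curve on a hypersurface of degree $d\ge 3$, and gave an equation for each. We give a short, self-contained proof of this theorem in every characteristic. It rests on a family of cubics whose gradients along the curve are found by one application of the product rule. These cubics split the normal bundle of the curve in $\PP^n$ and lead to a single equation covering all splitting types. We also recover the dimension of the locus of hypersurfaces with a given splitting type, and the classification for $d=2$.
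\end{abstract}

\maketitle

\section{Introduction}

The deformations of a smooth rational curve on a variety are governed by its normal bundle, which is a direct sum of line bundles. This paper concerns the sums that occur for a rational normal curve on a hypersurface. The ground field $K$ is algebraically closed, of any characteristic, and $\cO(m)$ stands for $\cO_{\PP^1}(m)$.

Fix $2\le e\le n$ and a rational normal curve $C\subset\PP^n$ of degree $e$. For a given $d\ge 2$, consider two families of bundles, with all $a_i,b_j\ge 0$:
\begin{align*}
E&=\bigoplus_{i=1}^{e-2}\cO(e+2-a_i)\oplus\bigoplus_{j=e+1}^{n}\cO(e-b_j),
&\sum a_i+\sum b_j&=e(d-1)-2,\\
E'&=\cO(e+2)^{e-1}\oplus\bigoplus_{j=e+2}^{n}\cO(e-b_j),
&\sum b_j&=e(d-1).
\end{align*}
Our purpose is to give a simpler proof of the main theorem of Mioranci \cite[Theorem 1.1]{M22}.

\begin{theorem}[cf.\ Theorem \ref{existence}]\label{main}
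Let $d\ge 3$.
\begin{enumerate}
\item[(a)] Each bundle $E$ is isomorphic to $N_{C/X}$ for an explicit hypersurface $X\supset C$ of degree $d$ that is smooth along $C$.
\item[(b)] If a hypersurface $X\supset C$ of degree $d$ is smooth along $C$ and $N_{C/X}$ is none of the bundles $E$, then $e<n-1$ and $N_{C/X}$ is one of the bundles $E'$. Each $E'$ is attained by an explicit such $X$.
\end{enumerate}
\end{theorem}

The proof in \cite{M22} starts from a description of $N_{C/\PP^n}$ that I. Coskun and E. Riedl derive from the syzygies of the ideal of $C$ \cite[Proposition 2.4]{CR19}. It then makes three constructions: $E$ with $e=n$, $E$ with $e<n$, and $E'$. Each has its own equation, matrix of relations and check of smoothness.

If one does not ask for equations, the literature offers another route. Subbundles of a bundle on $\PP^1$ are classified by a criterion of S. Hong and H. Larson, which F. Lin and T. Lysek recall and extend to short exact sequences \cite[Section 2]{LL25}. One combines it with the splitting of $N_{C/\PP^n}$ and with the theorem that, for $d\ge3$, every map $N_{C/\PP^n}\to\cO(de)$ comes from a form of degree $d$. The difficulty then lies in that theorem. J. Wahl proves it over $\mathbb{C}$ by representation theory \cite[Theorem 2.1]{W97}. Coskun and Riedl prove it in all characteristics by degenerating $C$ to a chain of lines and counting dimensions \cite[Theorem 3.1]{CR19}.

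We use none of these results. We differentiate the cubics
\begin{equation}\label{cubic}
G_{i,\alpha,\beta}=
\begin{pmatrix}x_\alpha&-x_{\alpha+1}\end{pmatrix}
\begin{pmatrix}x_i&x_{i-1}\\ x_{i-1}&x_{i-2}\end{pmatrix}
\begin{pmatrix}x_\beta\\ -x_{\beta+1}\end{pmatrix}
\end{equation}
along $C$. This one computation splits $N_{C/\PP^n}$ and writes down a form inducing any given map $N_{C/\PP^n}\to\cO(de)$. We never need generators of the ideal of $C$, or their syzygies. Since any monomial can now be placed in any entry of the map, one formula gives all the examples. As in \cite{M22}, the map we choose is a row of monomials, whose kernel is spanned by the relations between neighboring entries.

Two further results of \cite{M22} follow quickly. Let $\Sigma\subset H^0(\cI_C(d))$ be the open set of forms defining hypersurfaces smooth along $C$. Let $\Sigma_V\subset\Sigma$ be the locus where $N_{C/X}\cong V$, with its reduced structure. The next statement is \cite[Theorem 1.3 and Corollary 1.4]{M22}.

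\begin{theorem}[cf.\ Section \ref{count}]\label{dimension}
Let $d\ge3$, let $V$ be one of the bundles $E$ or $E'$, and let $z$ be the multiplicity of $\cO(e+2)$ in $V$. Then $\Sigma_V$ is smooth and irreducible, and its codimension in $\Sigma$ is
\[
h^1(V^*\otimes V)-h^1(V^*\otimes N_{C/\PP^n})=h^1(V^*\otimes V)-(n-e)z.
\]
\end{theorem}

For quadrics we recover \cite[Theorem 1.5]{M22}, with the same equations. We do not revisit the corank bounds of \cite[Theorem 1.6]{M22}.

\begin{theorem}[cf.\ Section \ref{quadricsection}]\label{quadrics}
Theorem \ref{main} also holds for $d=2$. A quadric smooth along $C$ with $N_{C/X}\cong E'$ contains the linear span of $C$.
\end{theorem}

\noindent\textbf{Organization of the paper.} Section 2 computes the gradients of the cubics and deduces the splitting of $N_{C/\PP^n}$. Section 3 completes the proof of Theorem \ref{main} and then proves Theorem \ref{dimension}. Section 4 treats quadrics.

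\section{Preliminaries}

\subsection{Rational normal curves}
Choose coordinates in which $C$ is parametrized by
\[
(x_0:\cdots:x_n)=(s^e:s^{e-1}t:\cdots:t^e:0:\cdots:0).
\]
Let $\xi_0,\dots,\xi_n\colon\cO(e)^{n+1}\to\cO(e)$ be the projections. The \emph{gradient along $C$} of a form $F$ of degree $d$ is
\[
\nabla F=\sum_{l=0}^n\frac{\partial F}{\partial x_l}\Big|_C\,\xi_l\colon\ \cO(e)^{n+1}\longrightarrow\cO(de).
\]
For $2\le i\le n$, define $\omega_i\colon\cO(e)^{n+1}\to\cO(\delta_i)$ by
\begin{align*}
\omega_i&=s^2\xi_i-2st\,\xi_{i-1}+t^2\xi_{i-2},&\delta_i&=e+2&&\text{if }i\le e,\\
\omega_i&=\xi_i,&\delta_i&=e&&\text{if }i>e.
\end{align*}

Let $d\ge3$. For $2\le i\le n$ and $0\le q\le de-\delta_i$, define a form of degree $d$ by
\[
F_{i,q}=\begin{cases}
x_{l_1}\cdots x_{l_{d-3}}\,G_{i,\alpha,\beta}&\text{if $i\le e$, where }q=\alpha+\beta+l_1+\dots+l_{d-3},\\
x_{l_1}\cdots x_{l_{d-1}}\,x_i&\text{if $i>e$, where }q=l_1+\dots+l_{d-1}.
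\end{cases}
\]
Here $0\le\alpha,\beta\le e-1$ and $0\le l_j\le e$. In both cases the upper bounds add up to $de-\delta_i$, so $q$ has such a decomposition. Any one will do; to be definite, take each term in turn as large as possible.

\begin{lemma}\label{lift}
The form $F_{i,q}$ vanishes on $C$, and $\nabla F_{i,q}=s^{de-\delta_i-q}\,t^q\,\omega_i$.
\end{lemma}

\begin{proof}
Write the product \eqref{cubic} as $G=u^THv$, and put $w=(s,-t)^T$. On $C$ we have
\[
u=s^{e-1-\alpha}t^\alpha w,\qquad v=s^{e-1-\beta}t^\beta w,\qquad Hw=0,\qquad w^TH=0.
\]
Hence $G$ vanishes on $C$, and of the three terms in the product rule only the middle one survives:
\[
\nabla G=u^T(\nabla H)v=s^{2e-2-\alpha-\beta}\,t^{\alpha+\beta}\,\omega_i.
\]
For $i>e$, the form $x_i$ vanishes on $C$ and $\nabla x_i=\omega_i$. The lemma follows, because $\nabla(MP)=M|_C\,\nabla P$ whenever $P$ vanishes on $C$.
\end{proof}

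This use of the product rule is the familiar one that finds the conormal spaces of a rank locus of symmetric matrices. The maps $\omega_i$ are also familiar, as relations among the columns of the Jacobian matrix of the parametrization (compare \cite[Section 2]{CR19}). A related cohomological approach to cubics through $C$, on $C\times C\times C$, is due to J. Rathmann; see \cite[1.14--1.16]{W97}.

\subsection{Normal bundles on hypersurfaces}
Put $N=N_{C/\PP^n}$. The Euler sequence makes $N$ a quotient of $\cO(e)^{n+1}$. If $F$ vanishes on $C$, then Euler's formula and the chain rule show that $\nabla F$ descends to a map
\[
\psi_F\colon N\longrightarrow\cO(de).
\]
By the Jacobian criterion, $X=\{F=0\}$ is a hypersurface smooth along $C$ exactly when $\psi_F$ is surjective. In that case $\ker\psi_F=T_X|_C/T_C=N_{C/X}$.

\begin{proposition}\label{frame}
The maps $\omega_2,\dots,\omega_n$ induce an isomorphism
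\[
N\cong\bigoplus_{i=2}^n\cO(\delta_i)=\cO(e+2)^{e-1}\oplus\cO(e)^{n-e}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lift} with $d=3$, a nonzero multiple of $\omega_i$ kills the kernel of $\cO(e)^{n+1}\to N$. So does $\omega_i$, since its target is torsion free.

The $\omega_i$ are linearly independent at every point. Indeed, where $s\ne0$, the last coordinate occurring in $\omega_i$ is $\xi_i$. At $(s:t)=(0:1)$, they are $\xi_0,\dots,\xi_{e-2},\xi_{e+1},\dots,\xi_n$. Thus $N\to\bigoplus\cO(\delta_i)$ is a surjection between bundles of rank $n-1$, hence an isomorphism.
\end{proof}

From now on we write maps $N\to\cO(de)$ as rows indexed by $2,\dots,n$. Lemma \ref{lift} says that the row of $F_{i,q}$ has $s^{de-\delta_i-q}t^q$ in position $i$ and zeros elsewhere.

\section{Hypersurfaces of Degree at Least 3}

\subsection{An equation for each splitting type}\label{equations}
Let $V$ be one of the bundles $E$ or $E'$. Set
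\begin{align*}
k&=2,&(c_{k+1},\dots,c_n)&=(a_1,\dots,a_{e-2},b_{e+1},\dots,b_n)&&\text{for }E,\\
k&=e+1,&(c_{k+1},\dots,c_n)&=(b_{e+2},\dots,b_n)&&\text{for }E'.
\end{align*}
In both cases,
\[
V=\bigoplus_{2\le i<k}\cO(\delta_i)\oplus\bigoplus_{k<i\le n}\cO(\delta_i-c_i)
\qquad\text{and}\qquad c_{k+1}+\dots+c_n=de-\delta_k.
\]
For $k\le i\le n$, put
\[
p_i=c_{i+1}+\dots+c_n,\qquad q_i=de-\delta_i-p_i.
\]
The sequences $\delta_i$ and $p_i$ are non-increasing, so $0=q_k\le\dots\le q_n$.

\begin{theorem}\label{existence}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] The hypersurface $X$ defined by
\[
F=F_{k,q_k}+F_{k+1,q_{k+1}}+\dots+F_{n,q_n}
\]
contains $C$, is smooth along $C$, and has $N_{C/X}\cong V$.
\item[(ii)] For any hypersurface $X\supset C$ of degree $d$ that is smooth along $C$, the bundle $N_{C/X}$ is of the form $E$ or $E'$. The second case requires $e<n-1$.
\end{enumerate}
\end{theorem}

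\begin{proof}
(i) By Lemma \ref{lift}, $F$ vanishes on $C$ and $\psi_F$ is the row
\begin{equation}\label{row}
(0,\dots,0,\ s^{p_k}t^{q_k},\ \dots,\ s^{p_n}t^{q_n}).
\end{equation}
Since $q_k=p_n=0$, its entries have no common zero. So it is surjective, and $X$ is smooth along $C$.

Let $\varepsilon_2,\dots,\varepsilon_n$ be the standard column vectors, and consider the $n-2$ columns
\[
\varepsilon_i\quad(2\le i<k),\qquad\qquad
t^{q_i-q_{i-1}}\varepsilon_{i-1}-s^{c_i}\varepsilon_i\quad(k<i\le n).
\]
They define a map $\theta\colon V\to N$, because $q_i-q_{i-1}=\delta_{i-1}-(\delta_i-c_i)$. The row \eqref{row} kills them, because $p_{i-1}=p_i+c_i$. Deleting from $\theta$ the row indexed by $k$ leaves a triangular matrix whose determinant is, up to sign, a power of $s$. Deleting instead the row indexed by $n$ leaves one whose determinant is a power of $t$. Thus $\theta$ is injective on every fiber. As $\ker\psi_F$ is a subbundle of rank $n-2$, the map $\theta$ is an isomorphism from $V$ onto $\ker\psi_F=N_{C/X}$.

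(ii) Let $F$ define $X$, and let $N^+=\cO(e+2)^{e-1}\subset N$. Every line bundle summand of $N_{C/X}\subset N$ has degree at most $e+2$. Those of degree greater than $e$ map to zero in $\cO(e)^{n-e}$, so they lie in $N^+\cap\ker\psi_F$.

If $\psi_F|_{N^+}\ne0$, this intersection has rank $e-2$. There are then at most $e-2$ such summands, and $N_{C/X}$ has the shape of $E$.

If $\psi_F|_{N^+}=0$, then $N_{C/X}$ is the direct sum of $N^+$ and the kernel of a surjection $\cO(e)^{n-e}\to\cO(de)$, so it has the shape of $E'$. Since $de>e$, such a surjection forces $n-e\ge2$.

In both cases, the condition on the sum of the $a_i$ and $b_j$ is the equality $\deg N_{C/X}=\deg N-de$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{example}
Take $e=d=3$, $n=4$ and $V=\cO(5)\oplus\cO(-1)$. Then $(c_3,c_4)=(0,4)$ and $(q_2,q_3,q_4)=(0,0,6)$, so
\[
F=(x_0^2x_2-x_0x_1^2)+(x_0^2x_3-2x_0x_1x_2+x_1^3)+x_3^2x_4.
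\]
Here $\psi_F=(s^4,s^4,t^6)\colon\cO(5)^2\oplus\cO(3)\to\cO(9)$. Its kernel is spanned by $(1,-1,0)^T$ and $(0,t^6,-s^4)^T$.
\end{example}

\subsection{Dimension count}\label{count}
We use the incidence correspondence that H. Larson introduced for lines \cite[Section 3]{L21}, as does \cite{M22}. Lemma \ref{lift} replaces the appeal made in \cite{M22} to the theorem of Coskun and Riedl.

\begin{proof}[Proof of Theorem \ref{dimension}]
Put $L=\cO(de)$, and let $\Phi\subset\Hom(N,L)$ be the set of surjections with kernel isomorphic to $V$. It is nonempty by Theorem \ref{existence} and locally closed by semicontinuity. Give it the reduced structure. By Lemma \ref{lift}, the linear map
\[
H^0(\cI_C(d))\longrightarrow\Hom(N,L),\qquad F\longmapsto\psi_F,
\]
has a basis of the target in its image, so it is surjective. The preimage of $\Phi$ is $\Sigma_V$. It therefore suffices to prove the assertions for $\Phi\subset\Hom(N,L)$.

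Let $U\subset\Hom(V,N)$ be the open set of maps injective on every fiber, and let
\[
B=\{(\theta,\psi)\in U\times\Phi\mid\psi\theta=0\},
\]
also with the reduced structure. Recall that a family of linear maps of constant rank over a reduced base has a vector bundle as its kernel. We apply this to both projections of $B$.

The cokernel of $\theta\in U$ is a line bundle of degree $de$. So the solutions $\psi\in\Hom(N,L)$ of $\psi\theta=0$ form a line, whose nonzero elements lie in $\Phi$. Thus $B$ is the complement of the zero section in a line bundle over $U$. It is smooth and irreducible of dimension $h^0(V^*\otimes N)+1$.

For $\psi\in\Phi$, the solutions $\theta\in\Hom(V,N)$ form the space $\Hom(V,\ker\psi)$, of dimension $h^0(V^*\otimes V)$. Thus $B$ is open in a vector bundle of that rank over $\Phi$, and $B\to\Phi$ is smooth and surjective. It follows that $\Phi$ is smooth and irreducible, with
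\[
\dim\Phi=1+h^0(V^*\otimes N)-h^0(V^*\otimes V).
\]
On the other hand, $h^1(N^*\otimes L)=0$, so the sequence $0\to V\to N\to L\to0$ gives
\[
\dim\Hom(N,L)=1+\chi(V^*\otimes L)=1+\chi(V^*\otimes N)-\chi(V^*\otimes V).
\]
The difference is $h^1(V^*\otimes V)-h^1(V^*\otimes N)$. Finally, $V^*\otimes N$ has $(n-e)z$ summands $\cO(-2)$ and none of lower degree, so $h^1(V^*\otimes N)=(n-e)z$.
\end{proof}

\section{Quadric Hypersurfaces}\label{quadricsection}

In Section \ref{equations}, the hypothesis $d\ge3$ served only to produce a form inducing the row \eqref{row}. The surjectivity of that row, the computation of its kernel, and part (ii) of Theorem \ref{existence} remain valid for $d=2$. A quadric cannot induce every row, but it is enough to induce \eqref{row} up to an automorphism of $N$.

\begin{proof}[Proof of Theorem \ref{quadrics}]
Define $k$ and $q_i$ as before, with $d=2$. Let $S\subset\{0,\dots,e-2\}$ be the set of values taken by $q_i$ for $k\le i\le e$; it is empty for $E'$. Consider the quadric
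\[
F=\sum_{q\in S}(x_{q+1}^2-x_qx_{q+2})+\sum_{j=e+1}^nx_{q_j}x_j,
\]
which is the one in \cite[Theorem 1.5]{M22} when the $a_i$ are non-decreasing. It vanishes on $C$, and
\[
\nabla F=-\sum_{q\in S}s^{e-2-q}t^q\,\omega_{q+2}+\sum_{j=e+1}^ns^{p_j}t^{q_j}\,\omega_j.
\]
So $\psi_F$ and \eqref{row} have the same last $n-e$ entries, and their first $e-1$ entries span the same subspace of $H^0(\cO(e-2))$. Two lists of $e-1$ vectors with the same span differ by an element of $\mathrm{GL}_{e-1}(K)$. Hence the two rows differ by an automorphism of $N$, and $\psi_F$ is surjective with kernel isomorphic to $V$.

Now let $F$ define any quadric smooth along $C$ with $N_{C/X}\cong E'$. The proof of Theorem \ref{existence}(ii) gives $\psi_F|_{N^+}=0$, so $\nabla F$ involves only $\xi_{e+1},\dots,\xi_n$. Put $F_0=F(x_0,\dots,x_e,0,\dots,0)$. Its partial derivatives are linear forms in $x_0,\dots,x_e$ vanishing on $C$, so they are zero. Outside characteristic $2$, this gives $F_0=0$. In characteristic $2$, it makes $F_0$ the square of a linear form in $x_0,\dots,x_e$. That form vanishes on $C$, so again $F_0=0$. Thus $X$ contains the span of $C$.
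\end{proof}

\begin{thebibliography}{CR19}

\bibitem[CR19]{CR19}
I. Coskun and E. Riedl, \emph{Normal bundles of rational curves on complete intersections}, Commun. Contemp. Math. \textbf{21} (2019). arXiv:1705.08441.

\bibitem[L21]{L21}
H. Larson, \emph{Normal bundles of lines on hypersurfaces}, Michigan Math. J. \textbf{70} (2021). arXiv:1705.01972.

\bibitem[LL25]{LL25}
F. Lin and T. Lysek, \emph{The locally free locus of Quot schemes on $\PP^1$}, 2025. arXiv:2512.13386.

\bibitem[M22]{M22}
L. Mioranci, \emph{Normal bundles of rational normal curves on hypersurfaces}, 2022. arXiv:2209.13199.

\bibitem[W97]{W97}
J. Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. \textbf{6} (1997). arXiv:alg-geom/9601027.

\end{thebibliography}

\end{document}
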